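\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem*{thmnonum}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}
\newtheorem*{example}{Example}

\newcommand{\SL}{{\rm SL}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\Gal}{{\rm Gal}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title[Eta-quotients and unlikely intersections]{Eta-quotients, unlikely intersections, and a problem of Ono}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ono asked which spaces of modular forms are spanned by eta-quotients. We give an explicit arithmetic criterion on $N$ that is necessary for eta-quotients to span $M_k(\Gamma_0(N))$ in all large even weights. We prove that it is also sufficient for all but $O_\epsilon(X^\epsilon)$ levels $N\le X$, and for every $N$ with at least four distinct prime factors, one of which is sufficiently large. As a consequence, the levels $121$ and $209$ singled out by Rouse and Webb begin a sequence of failures whose counting function is asymptotic to $cX/(\log X)^{3/4}$. The main step is a theorem on unlikely intersections: apart from very few levels, eta-quotients can fail to embed $Y_0(N)$ only at CM points, provided $N$ is not a prime power.
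\end{abstract}

\maketitle

\section{Introduction}

Many of the most familiar modular forms are built from Dedekind's function
\[
 \eta(z)=q^{1/24}\prod_{n\ge1}(1-q^n),\qquad q=e^{2\pi iz},\quad z\in\HH,
\]
the first example being $\Delta=\eta^{24}$. Let $N>1$. By an \emph{eta-quotient of level $N$} we mean a product $\prod_{d\mid N}\eta(dz)^{r_d}$, with $r_d\in\Z$, that transforms under $\Gamma_0(N)$ with even weight $k=\frac12\sum r_d$ and trivial character. Poles at the cusps are allowed. By work of Newman \cite{Newman} and Ligozat \cite{Ligozat} (see also \cite{Savitt}), a product of even weight has this property exactly when
\begin{equation}\label{newman}
 \sum_{d\mid N}d\,r_d\equiv\sum_{d\mid N}\frac Nd\,r_d\equiv0\pmod{24}
 \quad\text{and}\quad \prod_{d\mid N}d^{r_d}\in(\Q^\times)^2 .
\end{equation}
Its order at a cusp with denominator $c\mid N$ is
\begin{equation}\label{ligozat}
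 \frac{N}{24\gcd(c^2,N)}\sum_{d\mid N}\frac{\gcd(c,d)^2}{d}\,r_d .
\end{equation}

Ono \cite[Problem 1.68]{Ono} asked for a classification of the spaces of modular forms generated by eta-quotients. Kilford \cite{Kilford} gave examples, and Eum, Koo and Shin \cite{EKS} treated the levels $2^n$. Rouse and Webb \cite{RW} made a systematic study. Let $\mathcal R_k(N)$ be the space of weight $k$ forms for $\Gamma_0(N)$ that are holomorphic away from the cusp $\infty$, and let $\mathcal E_k(N)$ be the span of the eta-quotients in it. They proved that if $N$ is composite and $\Gamma_0(N)$ has no elliptic points, then $\mathcal E_k(N)$ has finite codimension in $\mathcal R_k(N)$. They checked by computer that the two spaces are equal for all such $N\le300$ other than $121$ and $209$, and suspected that equality fails at those two levels. The existence of eta-quotients at squarefree levels was studied further in \cite{Allen,AAHOS}.

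The goal of this paper is to decide when equality holds. This turns out to be the same as Ono's problem in large weight. There are three obstructions, coming from elliptic points, cusps and complex multiplication. Most of the work goes into showing that, outside a very thin set of levels, there are no others.

\section{Spanning spaces of modular forms by eta-quotients}

Call $N$ a \emph{spanning level} if $M_k(\Gamma_0(N))$ is spanned by holomorphic eta-quotients of level $N$ for all sufficiently large even $k$. Put
\[
 \kappa(N)=\gcd\{p-1: p\text{ is a prime dividing }N\}.
\]
Two distinct points of $Y_0(N)=\Gamma_0(N)\backslash\HH$ are \emph{twins} if every weight $0$ eta-quotient of level $N$ takes the same value at both. A point is \emph{critical} if every such eta-quotient has vanishing $z$-derivative there. A point is \emph{singular} if it is critical or has a twin. Our first result translates Ono's problem into geometry.

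\begin{thm}\label{equiv}
The following are equivalent.
\begin{enumerate}
\item $N$ is a spanning level.
\item $\mathcal R_k(N)=\mathcal E_k(N)$ for all even $k\ge0$.
\item $\Gamma_0(N)$ has no elliptic points, $\kappa(N)\le2$, and $Y_0(N)$ has no singular points.
\end{enumerate}
\end{thm}

For a discriminant $D<0$, let $\OO_D$ be the quadratic order of discriminant $D$ and $h(D)$ its class number. Say that $N$ is \emph{principal for $D$} if every prime $p\mid N$ is the norm of an element of $\OO_D$, and $p^2\nmid N$ whenever $p\mid D$. This forces $|D|\le4p$ for every $p\mid N$. We call $N$ \emph{admissible} if
\begin{enumerate}
\item[(a)] $\Gamma_0(N)$ has no elliptic points,
\item[(b)] $\kappa(N)\le2$, and
\item[(c)] $N$ is not principal for any $D$ with $h(D)>1$.
\end{enumerate}
Our main result is the following.

\begin{thm}\label{main}
Every spanning level is admissible. Call a level exceptional if it is admissible but not spanning, and let $\epsilon>0$.
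\begin{enumerate}
\item There are $O_\epsilon(X^\epsilon)$ exceptional levels $N\le X$.
\item If $p_1<\dots<p_n$ are the primes dividing an exceptional level, then $n\ge2$ and
\[
 p_1p_2\cdots p_n\ll_\epsilon\min(p_1p_2,\,p_n)^{2+\epsilon}.
\]
In particular, there is an absolute constant $C$ such that a level with at least four distinct prime factors, one of them larger than $C$, is spanning if and only if it is admissible.
\item No exceptional level is divisible by $2$, $3$, $5$, $7$ or $13$.
\end{enumerate}
\end{thm}

\begin{example}
We have $\kappa(121)=10$. The level $209=11\cdot19$ is principal for $-40$, because $11=1^2+10$ and $19=3^2+10$, and $h(-40)=2$. So neither level is spanning, as Rouse and Webb predicted. More generally, for a prime $\ell$, the level $11\ell$ is admissible exactly when $\ell\not\equiv1\pmod5$ and $\ell$ is represented by none of
\[
 x^2+xy+9y^2,\qquad x^2+10y^2,\qquad x^2+11y^2 .
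\]
\end{example}

The exceptional set is small enough that we can count the failures.

\begin{cor}\label{count}
There is a constant $c>0$ such that the number of composite $N\le X$ that are not spanning, although $\Gamma_0(N)$ has no elliptic points, is asymptotic to $cX/(\log X)^{3/4}$.
\end{cor}

\begin{rem}
We know of no exceptional level, but we do not prove that there are only finitely many, and our constants are not effective. If the non-CM algebraic points of $Y_0(N)$ were known to have degree $\gg N^\delta$ for some $\delta>0$, the proof would bound the prime factors of all exceptional levels.
\end{rem}

\section{Singular points}

The weight $0$ eta-quotients map $Y_0(N)$ to a torus, of dimension at least $3$ if $N$ is not a prime power. A curve in such a torus should not cross itself without a reason. The difficulty is to prove this for a family of curves of unbounded degree. The next two theorems say that the reason is almost always complex multiplication.

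\begin{thm}\label{noncm}
Let $\epsilon>0$.
\begin{enumerate}
\item The number of pairs $(N,x)$, with $N\le X$ squarefree and composite and $x$ a non-CM singular point of $Y_0(N)$, is $O_\epsilon(X^\epsilon)$.
\item Let $(N,x)$ be such a pair, with $N=p_1\cdots p_n$, $p_1<\dots<p_n$, and $\kappa(N)\le2$. Then $j(x)$ is an algebraic integer and $N\ll_\epsilon\min(p_1p_2,p_n)^{2+\epsilon}$.
\end{enumerate}
\end{thm}

\begin{thm}\label{cm}
There is an absolute constant $C_0$ such that the following hold for every $N$ satisfying {\rm(a)} and {\rm(b)}.
\begin{enumerate}
\item If {\rm(c)} fails, then two CM points of $Y_0(N)$ are twins.
\item No CM point of $Y_0(N)$ is critical.
\item If {\rm(c)} holds and $N$ has a prime factor larger than $C_0$, then no two CM points of $Y_0(N)$ are twins.
\end{enumerate}
\end{thm}

The proof of Theorem~\ref{noncm} follows the strategy of Pila and Zannier \cite{PZ}, as adapted to isogenies by Habegger and Pila \cite{HP12}. The new observation is that the singular points of \emph{all} levels give rational points on three fixed definable sets, once the isogeny matrices are treated as variables. Since $\Delta$ is a rational function of $j$ and $j'$, the problem is akin to Pila's Zilber--Pink conjecture with derivatives (see \cite{Aslanyan,Spence}). For part (2) we bound the height of a singular point using modular units and compare with an isogeny estimate, as Bilu and Parent \cite{BP} did for rational points.

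The proof of Theorem~\ref{cm} uses the conjugate of a CM point that lies highest in the fundamental domain, a device familiar from \cite{Schertz,ABP}. It also uses an argument on ring class fields due to Andr\'e \cite{Andre} and Edixhoven \cite{Edixhoven}.

\section{Background}

The group $\Gamma_0(N)$ has no elliptic points of order $2$ exactly when $N$ is divisible by $4$ or by a prime inert in $\Q(i)$. It has none of order $3$ exactly when $N$ is divisible by $9$ or by a prime inert in $\Q(\sqrt{-3})$. We take two facts from \cite[Lemmas 12 and 14]{RW}. There is a weight $2$ eta-quotient of level $N$ if and only if $\Gamma_0(N)$ has no elliptic points. For each $d\mid N$ there is a holomorphic eta-quotient $E_{d,N}$ that vanishes precisely at the cusps with denominator $d$.

Weight $0$ eta-quotients are defined over $\Q$, and the Atkin--Lehner involutions permute them up to constants. Hence these involutions and ${\rm Aut}(\C)$ preserve twins and critical points.

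We identify the point of $Y_0(N)$ represented by $z$ with the family of lattices $L_d=\Z z+\Z\frac1d$, $d\mid N$, up to simultaneous scaling. The lattices of a second point $x'$ are written $L_d'$. A non-CM point, together with its level, is determined by $j(L_1)$ and $j(L_N)$. Regarding $\Delta$ as a function of lattices of degree $-12$, we have
\[
 u_d(z):=\Delta(dz)/\Delta(z)=d^{-12}\Delta(L_d)/\Delta(L_1).
\]
Let $\DD$ be the standard fundamental domain for $\SL_2(\Z)$, with part of its boundary removed so that it meets each orbit once. Let $\tau(L)\in\DD$ be the period ratio of $L$. The function $F(z)=\log\bigl((\im z)^6|\Delta(z)|\bigr)$ is $\SL_2(\Z)$-invariant, so we also view it as a function of lattices or of $j$-invariants. For twins,
\begin{equation}\label{Ftwin}
 F(L_d)-F(L_d')\ \text{ is independent of }d .
\end{equation}
On $\DD$ we have $|q|<0.00434$. So, with $y=\im z$ and $E_2=\Delta'/(2\pi i\Delta)$,
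\begin{equation}\label{Fest}
 |F(z)-(6\log y-2\pi y)|<0.11,\qquad y\,|E_2(z)-1|<0.1\qquad(z\in\DD).
\end{equation}

For $g=\left[\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right]\in\GL_2^+(\R)$ put
\[
 (\Delta|g)(z)=(\det g)^6(cz+d)^{-12}\Delta(gz).
\]
If $L$ contains $\Z z+\Z$ with index $m$, there is an integer matrix $\delta$ of determinant $m$ with
\begin{equation}\label{matrix}
 \delta z=\tau(L),\qquad(\Delta|\delta)(z)=m^{-6}\Delta(L).
\end{equation}
An integer matrix of determinant $m$ taking $\tau\in\DD$ to $\tau'\in\DD$ has entries $O(m^2)$. This is clear if $c=0$. Otherwise it follows from $c^2\im\tau\im\tau'\le m$ and $|c\tau+d|^2=m\im\tau/\im\tau'$.

Write $\Delta=q\exp(-24\Lambda(q))$, where $\Lambda(q)=\sum_{n\ge1}\sigma_{-1}(n)q^n$. For $\gamma\in\GL_2^+(\Q)$, the function $w_\gamma=(\Delta|\gamma)/\Delta$ is a modular unit. Moreover $\Delta|\gamma$ is a constant multiple of $q_\gamma\exp(-24\Lambda(q_\gamma))$, where $q_\gamma=\zeta q^e$ with $\zeta$ a root of unity and $e\in\Q_{>0}$. The monomial $q_\gamma$ determines the coset $\Q^\times\SL_2(\Z)\gamma$.

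We use the following facts about complex multiplication \cite{Cox,Lang}. The $j$-invariants of discriminant $D$ are conjugate over $\Q$. Their points in $\DD$ have imaginary parts $\sqrt{|D|}/2a$ with $a\in\Z$, and $a=1$ for exactly one of them. Those of conductor $f$ in the field $K$ each generate the ring class field $H_f$ over $K$. Elements of $\Gal(H_f/\Q)$ that are nontrivial on $K$ have order $2$, and $H_f\cap H_{f'}=H_{\gcd(f,f')}$. By the class number formula, if $e\mid f$ and $H_e=H_f$, then $f/e\le2$, unless $K=\Q(\sqrt{-3})$ and $(e,f)=(1,3)$.

An isogeny of prime degree $\ell$ either changes the conductor by a factor $\ell$, or is of the form $L\subset\mathfrak l^{-1}L$ for an invertible ideal $\mathfrak l$ of norm $\ell$. In the first case the curve of larger conductor has only one $\ell$-isogeny lowering the conductor. In the second case, if $\ell$ splits, $\Delta(\mathfrak l^{-1}L)/\Delta(L)$ generates the ideal $\mathfrak l^{12}$ in the ring of algebraic integers \cite[Chapter 12]{Lang}.

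Finally, we quote three theorems. ``Definable'' refers to the o-minimal structure $\R_{\rm an,exp}$, which has analytic cell decomposition \cite{DM}. The restrictions of $\Delta$ and $E_2$ to $\DD$ are definable, by their $q$-expansions. The first theorem refines that of Pila and Wilkie \cite{PW}.

\begin{thmnonum}[Habegger--Pila {\cite[Corollary 7.2]{HP16}}]
Let $Z\subset\R^m\times\R^n$ be definable, with projections $\pi_1,\pi_2$, and let $\epsilon>0$. There is a constant $c$ with the following property. Suppose that $\Sigma\subset Z$, that $\pi_1(\Sigma)$ consists of rational points of height at most $T$, and that $\#\pi_2(\Sigma)>cT^\epsilon$. Then there is a continuous definable path $\beta:[0,1]\to Z$, real analytic on $(0,1)$, such that $\pi_1\beta$ is semialgebraic, $\pi_2\beta$ is nonconstant, and $\pi_2\beta(0)\in\pi_2(\Sigma)$.
\end{thmnonum}

The fields $\C(j,j',j'')$ and $\C(j,\Delta,E_2)$ have the same algebraic closure, so the Ax--Schanuel theorem for $j$ gives the following.

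\begin{thmnonum}[Pila--Tsimerman {\cite[Theorem 1.3]{PT}}]
Let $\sigma_1,\dots,\sigma_n$, $n\ge1$, be nonconstant real analytic maps from an interval to $\HH$, no two related by an element of $\GL_2^+(\Q)$. Then the $4n$ functions $\sigma_c$, $j(\sigma_c)$, $\Delta(\sigma_c)$, $E_2(\sigma_c)$ generate a field of transcendence degree at least $3n+1$ over $\C$.
\end{thmnonum}

\begin{thmnonum}[Gaudron--R\'emond {\cite[Th\'eor\`eme 1.4]{GR}}]
If two elliptic curves $E,E'$ over a number field of degree $d$ are isogenous over $\overline\Q$, they are related by an isogeny of degree at most
\[
 10^7d^2\bigl(\max(h_{\rm Fal}(E),985)+4\log d\bigr)^2 .
\]
\end{thmnonum}

Here $h_{\rm Fal}$ is the stable Faltings height. It is at most a constant multiple of $1$ plus the logarithmic Weil height of $j(E)$, and an isogeny of degree $m$ changes it by at most $\frac12\log m$.

\section{Proofs}

We begin with the cusps.

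\begin{lem}\label{cusps}
Suppose that $\kappa(N)\le2$ and $c\mid N$. Some weight $0$ eta-quotient of level $N$ has simple zeros at the cusps with denominator $c$. Another takes distinct finite values at these cusps.
\end{lem}

\begin{proof}
After an Atkin--Lehner involution we may assume that $c^2\mid N$. The cusps in question are then $a/c$ with $a\in(\Z/c\Z)^\times$. Put $z=\frac ac-\frac1{Nw}$, so that $t=e^{2\pi iw}$ is a local parameter. For a prime $p\mid N$ we have $c\mid N/p$, and the transformation law for $\Delta$ gives
\begin{align*}
 \Delta(Nz/p)/\Delta(Nz)&=p^{12}t^{p-1}+\cdots,\\
 \Delta(z)/\Delta(Nz)&=(N/c)^{12}e^{-2\pi i\bar a/c}\,t^{N/c^2-1}+\cdots,
\end{align*}
where $a\bar a\equiv1\pmod c$. A product of powers of the functions in the first line has order $\kappa(N)$ and leading coefficient independent of $a$. Since $\kappa(N)$ divides $N/c^2-1$, dividing the second line by a power of this product proves the second claim. It also proves the first if $\kappa(N)=1$. If $\kappa(N)=2$, some $p\mid N$ is $3\bmod4$. Then $\eta(Nz/p)^{12}/\eta(Nz)^{12}$ satisfies \eqref{newman} and has odd order, and the first claim follows.
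\end{proof}

\begin{proof}[Proof of Theorem~\ref{equiv}]
To see that (1) implies (2), multiply an element of $\mathcal R_k(N)$ by a large power of $E_{N,N}$.

Assume (2). There is a weight $2$ eta-quotient, so there are no elliptic points. The curve $X_0(N)\setminus\{\infty\}$ is affine with coordinate ring $\mathcal R_0(N)$, so there are no singular points. Also, some element of $\mathcal R_2(N)$, and hence some weight $2$ eta-quotient, has order $0$ at the cusp $0$. Its exponents satisfy $\sum r_d=4$ and $\sum(N/d)r_d=0$. Every divisor of $N$ is $1\bmod\kappa(N)$, so $\kappa(N)\mid4$. If $\kappa(N)=4$ there would be elliptic points. This proves (3).

Assume (3). Let $\mathcal M$ be the graded ring of modular forms of even weight, and $\mathcal A$ the subring spanned by the holomorphic eta-quotients. For $c\mid N$ let $f_c$ be a power of $\prod_{d\ne c}E_{d,N}$, chosen so that all the $f_c$ have the same positive weight. They have no common zero, so $\mathcal M$ is finite over the ring they generate.

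The affine curve where $f_c\ne0$ consists of $Y_0(N)$ and the cusps with denominator $c$. Every eta-quotient regular on it lies in $\mathcal A[1/f_c]$. By (3) and Lemma~\ref{cusps}, those of weight $0$ separate its points and tangent vectors. A finite morphism with these properties is a closed immersion, so $\mathcal A[1/f_c]$ and $\mathcal M[1/f_c]$ agree in weight $0$. By Lemma~\ref{cusps} we can also adjust a weight $2$ eta-quotient to be a unit of $\mathcal A[1/f_c]$, so they agree in all weights. Thus the finitely generated module $\mathcal M/\mathcal A$ is killed by a power of each $f_c$. It is therefore finite-dimensional, which is (1).
\end{proof}

Next we deduce Theorem~\ref{main} from Theorems~\ref{noncm} and~\ref{cm}. We need two lemmas.

\begin{lem}\label{descent}
If $x\in Y_0(N)$ is a non-CM singular point and $1<M\mid N$, then $(L_1\subset L_M)$ or $(L_{N/M}\subset L_N)$ is a singular point of $Y_0(M)$.
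\end{lem}

\begin{proof}
If $x$ is critical, so is the first point. If $x$ has a twin, then $j(L_d)\ne j(L'_d)$ for $d=1$ or $d=N$. The claim follows because $u(z)$ and $u(Nz/M)$ have level $N$ whenever $u$ is an eta-quotient of level $M$.
\end{proof}

\begin{lem}\label{samej}
If $\Gamma_0(N)$ has no elliptic points and $x,x'$ are twins, then $j(L_d)\ne j(L_d')$ for some $d\mid N$.
\end{lem}

\begin{proof}
Suppose not, and scale so that $L_1'=L_1$. Then $\Delta(L_d')=\Delta(L_d)$, so $L_d'=\zeta_dL_d$ with $\zeta_d^{12}=1$. As $x\ne x'$, some $\zeta_d$ is not $\pm1$. Each $\zeta_d$ preserves $L_1\otimes\Q$. Hence $x$ has CM by $K=\Q(i)$ or $\Q(\sqrt{-3})$, and $\zeta_d\in K$.

Since there are no elliptic points, we can choose $m\mid N$ and an eta-quotient $f$ of level $m$ as follows. For $K=\Q(i)$, either $m$ is an inert prime and $f=\eta(z)^6\eta(mz)^6$, or $m=4$ and $f=\eta(2z)^{12}$. For $K=\Q(\sqrt{-3})$, either $m$ is an inert prime and $f=\eta(z)^8\eta(mz)^8$, or $m=9$ and $f=\eta(3z)^8$. If $k$ is the weight of $f$, the only $k$th roots of unity in $K$ are $\pm1$.

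For each $d\mid N/m$ we have $(L_d',L_{dm}')=\xi_d(L_d,L_{dm})$ for a root of unity $\xi_d\in K$. When $m$ is an inert prime, this holds because the lattice of larger conductor determines the other one. When $m=4$ or $9$, it holds because the eta-quotient $(\eta(z)/\eta(mz))^{24/(m-1)}$ is a Hauptmodul for $\Gamma_0(m)$. Comparing the values of $f(dz)/f(z)$ at $x$ and $x'$ gives $(\xi_d/\xi_1)^k=1$. So $\xi_d=\pm\xi_1$, and $(L_1',L_N')=\xi_1(L_1,L_N)$. This contradicts $x\ne x'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Spanning levels are admissible by Theorems~\ref{equiv} and~\ref{cm}(1). Let $N$ be exceptional, so that $Y_0(N)$ has a singular point.

Suppose that $N$ is divisible by $p\in\{2,3,5,7,13\}$. The eta-quotient $t_p=(\eta(z)/\eta(pz))^{24/(p-1)}$ is a Hauptmodul for $\Gamma_0(p)$. So the values $t_p(dz)$, $d\mid N/p$, determine every $j(L_d)$, and Lemma~\ref{samej} shows that there are no twins. The derivative of $t_p$ vanishes only at elliptic points of $\Gamma_0(p)$, which have CM. So there are no critical points either, by Theorem~\ref{cm}(2). This proves (3). By (b), it follows that $N$ is not a prime power.

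Let $R=p_1\cdots p_n$ be the radical of $N$, and note that $\kappa(R)=\kappa(N)$. By Theorem~\ref{cm} and Lemma~\ref{descent}, either $p_n\le C_0$ or $Y_0(R)$ has a non-CM singular point. The number of $N\le X$ with a given radical $R$ is at most $X^\epsilon\prod_{p\mid R}(p^\epsilon-1)^{-1}\ll_\epsilon X^\epsilon$. Thus (1) and the inequality in (2) follow from Theorem~\ref{noncm}. If $n\ge4$, then
\[
 R\ge p_1p_2\cdot p_3\cdot p_n\ge\min(p_1p_2,p_n)^{5/2},
\]
and so that inequality bounds $R$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{count}]
Prime levels and exceptional levels are negligible, so we count the $N\le X$ that satisfy (a) but fail (b) or (c). Given (a), condition (b) fails exactly when all prime factors of $N$ lie in $P_m=\{p\equiv1\bmod m\}$ for some prime $m\ge5$. If (c) fails, they all lie in the set $P_D$ of prime norms from $\OO_D$, for some $D$ with $h(D)>1$. These sets have densities $1/(m-1)$ and $1/2h(D)$. Finitely many have density $1/4$. The rest have density at most $1/6$, and we first show that they contribute a negligible amount.

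Let $s(P)=\sum_{p\in P,\,p\le X}1/(p-1)$. The Brun--Titchmarsh inequality gives $s(P_m)\ll m^{-1/3}\log\log X$. The number of elements of $P_D$ up to $Y$ is $O(Y/\sqrt{|D|})$ by counting lattice points. It is $O(Y/(h(D)\log Y))$ once $Y$ exceeds a fixed power of $|D|$, by \cite{Zaman}. With Siegel's theorem this gives $s(P_D)\ll|D|^{-1/3}\log\log X$. Using Chebotarev's theorem for the finitely many small $m$ and $|D|$, we get $e^{s(P)}\ll(\log X)^{1/6}$ uniformly over the sets $P$ of density at most $1/6$.

Consider the sum of $1/r$ over those $r\le X$ whose prime factors lie in a single such set. Separating the $r$ with at most three distinct prime factors, this sum is
\[
 \ll(\log\log X)^3+\sum_Ps(P)^4e^{s(P)}\ll(\log\log X)^4(\log X)^{1/6}.
\]
Write $N=r\ell$, with $\ell$ the largest prime factor of $N$. Only $O(X/\log X)$ integers $N\le X$ have $\ell\le X^{1/\log\log X}$. For each $r$, there are $O(X\log\log X/(r\log X))$ choices of a larger $\ell$. The contribution is thus at most $X(\log X)^{-5/6+o(1)}$.

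It remains to count a finite union of sets, given by $m=5$ and by the $D$ with $h(D)=2$, from which the levels with elliptic points of order $2$ or $3$ are removed. By inclusion and exclusion, this is a finite signed sum of counts of sets with multiplicative indicator function. The primes in each set form a Chebotarev set of density $\alpha\in(0,1/4]$. Its count is therefore asymptotic to a constant times $X/(\log X)^{1-\alpha}$, by \cite[\S2]{Serre}. So the total is $(c+o(1))X/(\log X)^{3/4}$. Finally $c>0$, since every multiple of $11$ composed of primes in $P_5$ is counted.
\end{proof}

We turn to Theorem~\ref{noncm}. The next three lemmas rule out certain identities among the functions $\Delta|\gamma$.

\begin{lem}\label{four}
Let $\gamma_1,\dots,\gamma_4\in\GL_2^+(\Q)$. If $w_{\gamma_1}w_{\gamma_2}/(w_{\gamma_3}w_{\gamma_4})$ is constant, then the cosets $\Q^\times\SL_2(\Z)\gamma_i$ for $i=1,2$ agree, in some order, with those for $i=3,4$.
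\end{lem}

\begin{proof}
Write $q_i=q_{\gamma_i}=\zeta_iq^{e_i}$. Then $e_1+e_2=e_3+e_4$ and $\Lambda(q_1)+\Lambda(q_2)=\Lambda(q_3)+\Lambda(q_4)$. If the $e_i$ are all equal, the pairs $\zeta_1,\zeta_2$ and $\zeta_3,\zeta_4$ have the same first two power sums, so they agree. Otherwise the least exponent occurs at most once on each side. The leading terms then give, say, $q_1=q_3$, and hence $q_2=q_4$.
\end{proof}

\begin{lem}\label{three}
Let $\gamma_i,\gamma_i'\in\GL_2^+(\Q)$ for $i=1,2,3$, and let $Y$ be an affine modular curve carrying the corresponding functions $w_\gamma$ and $j\circ\gamma$. Suppose that the $w_{\gamma_i}$ have three different orders at some cusp. Let $\mathcal C\subset Y\times Y$ be an irreducible curve over an algebraically closed field $\F\supseteq\C$ that dominates both factors. If the three functions $w_{\gamma_i}(y)/w_{\gamma_i'}(y')$ have constant ratios on $\mathcal C$, then $j(\gamma_iy)=j(\gamma_i'y')$ on $\mathcal C$ for some $i$.
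\end{lem}

\begin{proof}
Take a place of $\mathcal C$ at which $y$ tends to the given cusp. Then $y'$ also tends to a cusp. For a suitable local parameter $t$, the $q$-parameters of $\gamma_iy$ and $\gamma_i'y'$ are
\[
 q_i=a_it^{e_i},\qquad q_i'=a_i't^{e_i'}\exp(e_i'\lambda),
\]
with $a_i,a_i'\in\F^\times$ and $\lambda\in t\F[[t]]$. The $e_i$ are distinct. Put $\theta_i=\Lambda(q_i')-\Lambda(q_i)$. The hypothesis says that $e_i'-e_i$ is independent of $i$, and that
\[
 (e_i-e_l)\lambda=24(\theta_i-\theta_l)\qquad\text{for all }i,l .
\]
Suppose that $q_i\ne q_i'$ for all $i$, and let $n\le\infty$ be the order of $\lambda$. If $q_i$ and $q_i'$ have the same leading term, then $\theta_i$ has order $e_i+n$. Otherwise it has order $\min(e_i,e_i')$, and these three minima are distinct.

If $\lambda=0$, the $\theta_i$ are equal but have distinct orders, which is absurd. If $\lambda\ne0$, each $\theta_i-\theta_l$ with $i\ne l$ has order $n$. So two of the $\theta_i$ have order at most $n$. These two orders are distinct, so the difference has order less than $n$, again a contradiction. Hence $q_i=q_i'$ for some $i$.
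\end{proof}

\begin{lem}\label{real}
Let $a,b>1$ be coprime. The map $(|u_a|,|u_b|,|u_{ab}|)$ has finite fibers on $Y_0(ab)$.
\end{lem}

\begin{proof}
We have $\overline{u_d(z)}=u_d(-\bar z)$. So an infinite fiber would give an irreducible curve in $Y_0(ab)^2$, dominating both factors, on which $u_d(x)u_d(x')$ is constant for $d=a,b,ab$. Take a place where $x$ tends to $\infty$. Then $x'$ tends to a cusp. Let $e_d,e_d'>0$ be the pole orders of $j(L_d)$ and $j(L_d')$ there. The sum $s=e_d+e_d'$ is the same for $d=1,a,b,ab$. Also $e_d=de_1$, and $e_a'e_b'=e_1'e_{ab}'$ by \eqref{ligozat}. But
\[
 (s-ae_1)(s-be_1)-(s-e_1)(s-abe_1)=se_1(a-1)(b-1)\ne0 .\qedhere
\]
\end{proof}

We now introduce three definable sets. A point of each consists of a tuple of matrices in $\GL_2^+(\R)$, followed by a tuple $(\tau_i)$ of \emph{distinct} points of $\DD$. We always require $g_0=1$ and $\tau_i=g_i\tau_0$.
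\begin{itemize}
\item $Z_1$ is the set of $(g_i;\tau_i)_{0\le i\le2}$ for which the three functions $\Delta|g_i$ have the same logarithmic derivative at $\tau_0$.
\item $Z_2$ is the set of $(g_i;\tau_i)_{0\le i\le3}$ for which $\Delta|g_0=\Delta|g_1$ and $\Delta|g_2=\Delta|g_3$ at $\tau_0$.
\item $Z_3$ is the set of $(g_i,g_i';\tau_i)_{0\le i\le3}$ with the following properties. We have $g_0'=1$, and no two $g_i'$ are proportional. There is a $\tau_0'$ such that each $\tau_i'=g_i'\tau_0'$ lies in $\DD\setminus\{\tau_i\}$, and $(\Delta|g_i)(\tau_0)/(\Delta|g_i')(\tau_0')$ is independent of $i$.
\end{itemize}

\begin{lem}\label{paths}
Consider a continuous definable path $[0,1]\to Z_1$, $Z_2$ or $Z_3$, real analytic on $(0,1)$, whose matrix coordinates are semialgebraic. For $Z_3$, assume that the initial values of the $\tau_i$ are $\tau(L_1),\tau(L_a),\tau(L_b),\tau(L_{ab})$ for a non-CM point of $Y_0(ab)$, with $a,b>1$ coprime. Then the $\tau_i$ are constant along the path.
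\end{lem}

\begin{proof}
Suppose that some $\tau_i(t)$ is nonconstant. For $Z_3$, choose $\tau_0'(t)$ definably and restrict to an interval $(0,t_0)$ on which it is analytic. For $Z_1$ and $Z_2$, ignore primed symbols below. We work in an algebraic closure of the fraction field of the complex-valued analytic functions on the interval. Let $\F_0$ be the algebraic closure of $\C(t)$, which contains all the matrix entries. Let $\F$ be that of $\F_0(\tau_0,\tau_0')$, and let $r\le2$ be the transcendence degree of $\F$ over $\F_0$.

Divide the nonconstant functions among the $\tau_i,\tau_i'$ into classes under $\GL_2^+(\Q)$, with representatives $\sigma_1,\dots,\sigma_n$. By the theorem of Pila and Tsimerman,
\begin{equation}\label{AS}
 \operatorname{trdeg}_\F\F\bigl(j(\sigma_c),\Delta(\sigma_c),E_2(\sigma_c):1\le c\le n\bigr)\ge3n-r .
\end{equation}
Let $Y$ be an affine modular curve of sufficiently divisible level. Let $\VV=(\mathbb G_m\times Y)^n$ over $\F$, with coordinates $(T_c,y_c)$. Let $W$ be the Zariski closure over $\F$ of the point $P=(\Delta(\sigma_c),\sigma_c)_c$. By \eqref{AS},
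\[
 \operatorname{codim}W\le r .
\]
To each $\tau$ among the $\tau_i,\tau_i'$ we attach a unit $U(\tau)$ on $\VV$. Put $U(\tau)=T_c\,w_\gamma(y_c)$ if $\tau=\gamma\sigma_c$, and $U(\tau)=1$ if $\tau$ is constant. Up to a factor in $\F^\times$, the value of $U(\tau_i)$ at $P$ is $(\Delta|g_i)(\tau_0)$, and likewise with primes. We make two observations.
\begin{enumerate}
\item[(A)] If a product of one or two of the $U(\tau)$ is a constant multiple of another such product on $\VV$, the same nonconstant functions $\tau$ occur in both. This follows from Lemma~\ref{four}, applied to each class, because $\DD$ meets each orbit once.
\item[(B)] If $\tau_0\notin\F_0$, all the $\tau_i$ are nonconstant, and a relation $\tau_l=\gamma\tau_i$ with $\gamma\in\GL_2^+(\Q)$ forces $g_l$ to be proportional to $\gamma g_i$. In that case the value of $U(\tau_l)/U(\tau_i)$ at $P$ is exactly $(\Delta|g_l)(\tau_0)/(\Delta|g_i)(\tau_0)$. The same holds with primes. In particular, if $\tau_0'\notin\F_0$, the $\tau_i'$ are distinct.
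\end{enumerate}

\emph{The set $Z_1$.} Here $r\le1$, and the equations give $E_2(\tau_l)\in\F^\times E_2(\tau_i)+\F$ for all $i,l$. Suppose that $r=0$, and take $\tau_i$ nonconstant and $l\ne i$. By \eqref{AS}, $\tau_l=\gamma\tau_i$ for some $\gamma\in\GL_2^+(\Q)$. Since $\tau_l\ne\tau_i$, the weight $2$ modular form $G=w_\gamma'/(2\pi iw_\gamma)$ is nonzero. We have $E_2(\tau_l)\in\F^\times(E_2+G)(\tau_i)+\F$, so $G(\tau_i)\in\F(E_2(\tau_i))$. As $G^6/\Delta$ is algebraic over $\C(j)$, this contradicts \eqref{AS}.

Suppose that $r=1$. If $\tau_l=\gamma\tau_i$ with $l\ne i$, then (B) turns the equation into $w_\gamma'(\tau_i(t))=0$, which is impossible. So there are three classes. The two relations among the $E_2(\tau_i)$ then contradict \eqref{AS}.

\emph{The set $Z_2$.} Again $r\le1$. The functions $V=U(\tau_0)/U(\tau_1)$ and $V'=U(\tau_2)/U(\tau_3)$ are constant on $W$. By (A) they are not both constant on $\VV$, so $r=1$ and $W$ is a hypersurface. If $\tau_0$ and $\tau_1$ were in one class $c$, then by (B) the nonconstant modular function $V$ would equal $1$ along the nonconstant path $\sigma_c$, which is impossible.

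So $V$ has degree $1$ in $T_c$, where $c$ is the class of $\tau_0$. Hence $W$ dominates the product obtained from $\VV$ by omitting $T_c$. For some $m\in\{0,\pm1\}$, the function $V'V^m$ is free of $T_c$. Being constant on $W$, it is constant on $\VV$, contrary to (A).

\emph{The set $Z_3$.} Put $V_i=U(\tau_i)/U(\tau_i')$. The ratios $V_i/V_l$ are constant on $W$. If $\tau_i$ is nonconstant and $l\ne i$, then $V_i/V_l$ is nonconstant on $\VV$ by (A), because $\tau_i\ne\tau_l,\tau_i'$. So $r\ge1$, and one of $\tau_0,\tau_0'$ lies outside $\F_0$. By (A) and (B), \emph{every} $V_i/V_l$ with $i\ne l$ is then nonconstant on $\VV$.

We also need the following consequence of the initial condition, where $(d_i)=(1,a,b,ab)$.
\begin{enumerate}
\item[(C)] If several of the $\tau_i$ lie in one class, there is a nonconstant path $z(t)$ such that these $\tau_i$ are $\SL_2(\Z)$-translates of $d_iz(t)$.
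\end{enumerate}
Indeed, a relation $\tau_l=\gamma\tau_i$ persists at $t=0$, and this determines $\gamma$ up to scalars because the initial point has no CM. In particular, any three $\tau_i$ in one class satisfy the hypothesis on orders in Lemma~\ref{three}.

Suppose that $r=2$. No class contains both a primed and an unprimed function. Form the bipartite graph whose vertices are the classes, with an edge joining the classes of $\tau_i$ and $\tau_i'$ for each $i$. If three edges join the same classes $c,c'$, then by (B) the corresponding $V_i$ are equal at $P$. Lemma~\ref{three}, applied to the Zariski closure over $\C$ of $(\sigma_c,\sigma_{c'})$ in $Y\times Y$, gives $\tau_i=\tau_i'$ for some $i$. This is excluded.

So the graph has at most one cycle, or consists of two double edges with different vertex sets. Consider equations $V_i=\mu_i$ with $\mu_i\in\F^\times$. Those belonging to a spanning forest can be solved for as many of the $T_c$. Each remaining equation may be replaced by the alternating product around its cycle. That product is free of the $T_c$, and has one nonconstant factor in $y_c$ for each vertex $c$ of the cycle. When there are two cycles, each involves a variable absent from the other. So the four equations define a set of codimension $4$. Fixing only the ratios $V_i/V_l$ therefore gives codimension at least $3$. This contradicts $\operatorname{codim}W\le2$.

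Suppose that $r=1$, so that $W$ is a hypersurface. If some $V_i/V_l$ involves $T_c$, then $W$ dominates the product with $T_c$ omitted. The exponents of $T_c$ in the four $V_i$ lie in $\{0,\pm1\}$, so two of them agree. The corresponding ratio would be constant on $\VV$, a contradiction. Thus all the $V_i$ contain the same monomial in the $T_c$.

If this monomial is $1$, then $\tau_i$ and $\tau_i'$ lie in one class for each $i$, and $\tau_0,\tau_0'\notin\F_0$. If two indices $i,l$ gave the same class $c$, then by (B) the nonconstant modular function $V_i/V_l$ would equal $1$ along $\sigma_c$. So the $V_i$ are nonconstant functions of four different variables, and $\operatorname{codim}W\ge3$. This is a contradiction.

If the monomial is not $1$, then all the $\tau_i$ lie in one class $c$, since one of them is nonconstant. The $\tau_i'$ are all constant or all in one other class $c'$. Suppose that they are all constant or all equal. Taking absolute values in the equations shows that $F(\tau_i)-F(\tau_0)=F(\tau_i')-F(\tau_0')$ is independent of $t$. This contradicts (C) and Lemma~\ref{real}. In the remaining case some $V_i/V_l$ is the product of a nonconstant unit in $y_c$ and a nonconstant unit in $y_{c'}$. Then $W$ is the preimage of a curve in $Y\times Y$ dominating both factors. Lemma~\ref{three} again gives $\tau_i=\tau_i'$ for some $i$, which is excluded.
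\end{proof}

\begin{proof}[Proof of Theorem~\ref{noncm}(1)]
We attach to each pair $(N,x)$ a point of one of the three sets. In each case we list some lattices, take the matrices $\delta_i$ given by \eqref{matrix}, and put $\tau_i=\delta_iz$ and $g_i=\delta_i\delta_0^{-1}$. The $\tau_i$ will be distinct, because distinct lattices containing a non-CM lattice with cyclic quotient are not homothetic.

If $x$ is critical, the lattices $L_1,L_p,L_N$, for a prime $p\mid N$, give a point of $Z_1$.

Suppose that $x$ has a twin with $j(L_d)=j(L_d')$ for some $d$. After one of the $O_\epsilon(X^\epsilon)$ Atkin--Lehner involutions and a scaling, we have $L_1=L_1'$. Then $\Delta(L_d)=\Delta(L_d')$ for all $d$, and $L_p\ne L_p'$ for some prime $p\mid N$. The lattices $L_p,L_p',L_N,L_N'$ give a point of $Z_2$.

Otherwise $x$ has a twin with $j(L_d)\ne j(L_d')$ for all $d$. Write $N=ab$ with $a,b>1$. The lattices $L_1,L_a,L_b,L_N$ and their primed counterparts give a point of $Z_3$. Here no two $g_i'$ are proportional, since they are primitive integer matrices with different determinants.

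In all cases the matrices are rational of height $X^{O(1)}$. The tuple $(\tau_i)$ determines $j(L_1)$ and $j(L_N)$, and hence $(N,x)$. In the second case this is because $L_1$ is the midpoint of the cyclic $p^2$-isogeny between $L_p$ and $L_p'$. The theorem of Habegger and Pila and Lemma~\ref{paths} show that there are $O_\epsilon(X^\epsilon)$ tuples.
\end{proof}

For part (2) we show that singular points cannot lie far up a cusp.

\begin{lem}\label{high}
Let $M>1$ be squarefree, with largest prime factor $p^*$. Take a point of $Y_0(M)$, or a pair of twins, and let $B$ be the largest value of $\im\tau(L)$ among their lattices. If $B\ge C_1p^*\log M$, with $C_1$ a large absolute constant, then after one Atkin--Lehner involution the given points all have representatives with $\im z\ge B/3M$.
\end{lem}

\begin{proof}
We may assume that the maximum is attained at $L_M=\Z\tau+\Z$, with $\im\tau=B$. Its sublattices of prime index $p\mid M$ are $\Z p\tau+\Z$ and the $\Z(\tau+m)+\Z p$. Their reduced period ratios have imaginary parts $pB$ and $B/p$. By maximality each $L_{M/p}$ is of the second kind. So $L_1=\Z(\tau+m)+\Z M$ for some $m$, and the point is represented by $(\tau+m)/M$.

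For a twin, \eqref{Ftwin} and \eqref{Fest} give
\[
 F(L'_{M/p})-F(L_M')=F(L_{M/p})-F(L_M)\ge\pi B-O(\log M).
\]
Since $F$ is bounded above, $\im\tau(L_M')\ge B/3$. The same inequality shows that each $L'_{M/p}$ is of the second kind, and we conclude as before.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{noncm}(2)]
By part (1), the ${\rm Aut}(\C)$-orbit of $x$ has $O_\epsilon(N^\epsilon)$ elements. So $x$ is algebraic of degree $O_\epsilon(N^\epsilon)$, and any twin of $x$ is algebraic.

The functions $\Delta(Nz)/\Delta(Nz/p)$ have orders $N-N/p$ at $\infty$, and the greatest common divisor of these is $\kappa(N)$. If $\kappa(N)=2$, we also use the square root of one of them, with $p\equiv3\pmod4$. We obtain a weight $0$ eta-quotient of level $N$,
\[
 T=\prod_d\eta(dz)^{r_d}\in q+q^2\Z[[q]],
\]
with $|r_d|\le N^{O(1)}$, in which only $d\ge N/p_n$ occur.

Suppose that $|j(x)|_v>1$ at a finite place $v$. After an Atkin--Lehner involution, $x$ is a Tate curve with its subgroup $\mu_N$, and $|u_p(x)|_v<1$ for all $p\mid N$. Let $x'$ be a twin. Since $1/u_p$ is integral over $\Z[j]$, it is also a Tate curve. Its subgroup is again $\mu_N$, because $|u_p|_v>1$ for every subgroup of order $p$ other than $\mu_p$. But $T$ is injective, with nonvanishing derivative, on the disc $|q|_v<1$. So $x$ is not singular. This contradiction shows that $j(x)$ is integral.

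Next apply Lemma~\ref{high} with $M=N$ to any conjugate of $x$, together with a twin if it is not critical. Suppose that $B\ge C_1p_n\log N$. On the half-plane $\im z\ge B/3N$ we have $|q^d|\le N^{-2C_1}$ for $d\ge N/p_n$. For $C_1$ large, the derivative of $\log T=2\pi iz-\sum r_d\Lambda(q^d)$ is then within $1$ of $2\pi i$. So $T$ has no critical point on this half-plane and is injective modulo $\Z$, a contradiction. Hence $j(x)$ has Weil height $O(p_n\log N)$.

Now take $M=p_1p_2$. By Lemma~\ref{descent}, there is a singular point of $Y_0(M)$ whose curve is isogenous to that of $x$ with degree at most $N$. Its $j$-invariant is also integral. Consider $\psi=u_{p_1}^{p_2-1}/u_{p_2}^{p_1-1}$, for which
\[
 \log\psi=24\bigl((p_2-p_1)\Lambda(q)-(p_2-1)\Lambda(q^{p_1})+(p_1-1)\Lambda(q^{p_2})\bigr).
\]
On the disc $|q|\le M^{-2C_1}$, the derivative $d\psi/dq$ is within $1$ of $24(p_2-p_1)$. So $\psi$ is injective there and has no critical point. By Lemma~\ref{high}, we have $B<C_1M\log M$ for every conjugate of this singular point. Its $j$-invariant therefore has Weil height $O(M\log M)$.

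Let $m=\min(p_1p_2,p_n)$. We have shown that the curve underlying $x$ has Faltings height at most $O(m\log N)$. As it has no CM, the least degree of an isogeny from $\C/L_1$ to $\C/L_N$ is $N$. The theorem of Gaudron and R\'emond gives $N\ll_\epsilon N^{2\epsilon}(m\log N)^2$, and the result follows.
\end{proof}

It remains to prove Theorem~\ref{cm}. For CM $j$-invariants $A$ and $B$, write $B\preceq A$ if the discriminant of $A$ is that of $B$ times the square of an integer. The two ends of an isogeny of prime degree are always comparable. Below, $\sigma$ ranges over $\Gal(\overline\Q/\Q)$.

\begin{lem}\label{dominant}
Suppose that $B,A'\preceq A$ and that both differ from $A$. Then for some $\sigma$,
\[
 F(B^\sigma)+F(A'^\sigma)-F(A^\sigma)>\max F .
\]
In particular, taking $A'=B$, we have $F(B^\sigma)>F(A^\sigma)$ for some $\sigma$.
\end{lem}

\begin{proof}
Let $D$ be the discriminant of $A$. Choose $\sigma$ so that the point of $A^\sigma$ in $\DD$ has imaginary part $y=\sqrt{|D|}/2$. Those of $B^\sigma$ and $A'^\sigma$ then have imaginary part at most $y/2$, so $y\ge\sqrt3$. The function $\phi(s)=6\log s-2\pi s$ is concave. Its maximum is less than $-6.27$ and exceeds $\phi(\sqrt3/2)$ by less than $0.03$. By \eqref{Fest}, $\max F<-6.16$, while the left side is at least
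\[
 2(\phi(y/2)-0.14)-\phi(y)-0.11=6\log(y/4)-0.39>-5.42 .\qedhere
\]
\end{proof}

\begin{lem}\label{edge}
Let $x,x'$ be twins with CM by the fields $K,K'$. Let $\ell$ be a prime with $d\ell\mid N$, and let $A,B,A',B'$ be the $j$-invariants of $L_d,L_{d\ell},L_d',L_{d\ell}'$. Then one of the following holds, where $C_0\ge3$ is an absolute constant.
\begin{enumerate}
\item[(i)] $A=B$ and $A'=B'$.
\item[(ii)] $A=A'$ and $B=B'$.
\item[(iii)] $K\ne K'$, and all four discriminants are at most $C_0$ in absolute value.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{Ftwin},
\begin{equation}\label{Fedge}
 F(A^\sigma)-F(B^\sigma)=F(A'^\sigma)-F(B'^\sigma)\qquad\text{for all }\sigma .
\end{equation}
We may interchange the two ends of both isogenies, or interchange $x$ and $x'$. By Lemma~\ref{dominant}, $A=B$ if and only if $A'=B'$. So assume that $A\ne B$ and $A'\ne B'$. Let $f$ and $f'$ be the larger conductors in the two pairs. We may assume that $f\ge f'$ and that $A$ has conductor $f$. Put $H=K(A)=K(A,B)$ and $H'=K'(A',B')$.

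If an automorphism $\rho$ fixes $A'$ and $B'$, then \eqref{Fedge} also holds with $A^\rho,B^\rho$ in place of $A',B'$. Lemma~\ref{dominant} then forces $A^\rho=A$. So $A\in H'$. Likewise a member of the primed pair with conductor $f'$ lies in $H$.

Suppose that $K\ne K'$. If $\sigma$ is trivial on $K$ but not on $K'$, then $\sigma^2$ is trivial on $H'$, and hence on $H$. Such $\sigma$ generate $\Gal(\overline\Q/K)$, so the class group $\Gal(H/K)$ is killed by $2$. The same holds for $H'/K'$. Only finitely many discriminants have this property \cite{Chowla}, which gives (iii).

Suppose that $K=K'$. Then $H_f=H_{f'}=H_{\gcd(f,f')}$. So $f'\mid f$, unless $K=\Q(\sqrt{-3})$ and $(f,f')=(3,2)$. In that case the class numbers are $1$, so both isogenies change the conductor. This would give both $\ell=3$ and $\ell=2$. Hence $B,A'\preceq A$, and Lemma~\ref{dominant} and \eqref{Fedge} give $A'=A$. Now $B$ and $B'$ have conductors in $\{f,f/\ell\}$, and $F(B^\sigma)=F(B'^\sigma)$ for all $\sigma$. By Lemma~\ref{dominant} again, $B=B'$.
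\end{proof}

\begin{proof}[Proof of Theorem~\ref{cm}]
(1) Let $N$ be principal for $D$, with $h(D)>1$. Let $K=\Q(\sqrt D)$, and let $H$ be the ring class field of $\OO_D$. For each $p\mid N$ choose $\pi_p\in\OO_D$ of norm $p$, and define $\pi_d$ for $d\mid N$ by complete multiplicativity. Since $4p\ge|D|\ge15$, we have $p\ge5$, and $p$ does not divide the conductor. For each invertible ideal $\mathfrak a$, the lattices $L_d=\pi_d^{-1}\mathfrak a$ define a point $x_{\mathfrak a}\in Y_0(N)(H)$. The $h(D)$ points so obtained are conjugate over $K$.

Let $u=\prod\eta(dz)^{r_d}$ be an eta-quotient of weight $0$. By the square condition in \eqref{newman}, $\prod(\pi_d/d)^{r_d}=\beta^2$ for some $\beta\in K$. Then
\[
 u(x_{\mathfrak a})^{24}=\prod_d(\pi_d/d)^{12r_d}=\beta^{24},
\]
so $\zeta=u(x_{\mathfrak a})/\beta$ is a $24$th root of unity in $H$. The prime generated by $\pi_p$ splits completely in $H/K$. Hence $\zeta^p=\zeta$ for all $p\mid N$, and (b) gives $\zeta=\pm1$. So $u(x_{\mathfrak a})\in K$, and the $x_{\mathfrak a}$ are twins.

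(2) Put $E_2^*(z)=E_2(z)-3/(\pi\im z)$. At a critical point, $dE_2^*(dz)$ is independent of $d\mid N$. So the $\SL_2(\Z)$-invariant function $Q(z)=|E_2^*(z)|\im z$ takes the same value at all the $L_d$. This also holds for every conjugate of the point.

Suppose that the point has CM, and that some $L_d$ and $L_{d\ell}$, with $\ell$ prime, have different $j$-invariants, labelled so that $B\preceq A$. Conjugate as in the proof of Lemma~\ref{dominant}. By \eqref{Fest}, with $y\ge\sqrt3$,
\[
 Q(A^\sigma)>y-1.06>\max(y/2-0.85,\ 0.2)>Q(B^\sigma).
\]
This is a contradiction, so all the $L_d$ are homothetic. For a prime $p\mid N$ we thus have $L_p=\pi^{-1}L_1$, with $\pi$ an imaginary quadratic integer of norm $p$. Homogeneity gives $p^2E_2^*(pz)=\pi^2E_2^*(z)$, while criticality gives $p^2E_2^*(pz)=pE_2^*(z)$. Hence $E_2^*(z)=0$. Applying this to the highest conjugate gives $\sqrt{|D|}/2<1.06$, so the discriminant $D$ is $-3$ or $-4$. All the $L_d$ are then stable under $\OO_D^\times$, and the point is elliptic, contrary to (a).

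(3) Let $x,x'$ be twins with CM by $K,K'$. Suppose first that $K\ne K'$, and apply Lemma~\ref{edge} with $d=1$ and a prime $\ell>C_0$ dividing $N$. Case (ii) is impossible. In case (i), $L_\ell=\pi^{-1}L_1$ and $L_\ell'=\pi'^{-1}L_1'$, with $\pi^{12}=\pi'^{12}\in K\cap K'=\Q$. So $\ell$ ramifies in both fields. The traces of $\pi$ and $\pi'$ are then divisible by $\ell\ge5$, and hence zero. This gives $K=K'=\Q(\sqrt{-\ell})$. In case (iii), $\ell$ divides none of the discriminants, so both isogenies come from split primes $\mathfrak l,\mathfrak l'$. Since $u_\ell(x)=u_\ell(x')$, these generate the same ideal of algebraic integers. The stabilizer of that ideal in $\Gal(\overline\Q/\Q)$ has fixed field $K$, and also $K'$. Thus $K=K'$ in all cases.

Now (i) or (ii) holds for every $d$ and $\ell$. Under either alternative, $A=A'$ if and only if $B=B'$. By Lemma~\ref{samej}, it follows that $j(L_d)\ne j(L_d')$ for all $d$, and so (i) always holds. Let $D$ and $D'$ be the discriminants of $L_1$ and $L_1'$. Each $p\mid N$ is the norm of some $\pi_p\in\OO_D$, with $L_p=\pi_p^{-1}L_1$. If $p\mid D$, then $\pi_p\OO_D$ is the only ideal of norm $p$, and its square is $p\OO_D$. So $p^2\nmid N$, because $L_N/L_1$ is cyclic. Hence $N$ is principal for $D$, and likewise for $D'$.

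By (c), $h(D)=h(D')=1$, and $D\ne D'$ because $j(L_1)\ne j(L_1')$. By (a), $K$ is neither $\Q(i)$ nor $\Q(\sqrt{-3})$. The only possibility left is $\{D,D'\}=\{-7,-28\}$.

In that case $N$ is odd, so by (a) it has a prime factor $p\equiv3\pmod4$. From $u_p(x)=u_p(x')$ we get $L_p=\pi^{-1}L_1$ and $L_p'=\pi^{-1}L_1'$ with the same $\pi=s+t\sqrt{-7}$, where $s$ is even and $t$ is odd. Up to a constant, a square root of $\Delta(L)$ is $\prod_{i<l}(\wp(\omega_i)-\wp(\omega_l))$, where $\omega_1,\omega_2,\omega_3$ is an ordering of the points of order $2$ of $\C/L$. An isogeny of odd degree identifies these points. So the value of the eta-quotient $\eta(pz)^{12}/\eta(z)^{12}$ at $(L\subset\pi^{-1}L)$ is a fixed nonzero constant times $\pi^6$ times the sign of the permutation that $\pi$ induces on $L/2L$. This permutation is trivial for $L=\OO_{-7}$. For $L=\OO_{-28}$ it interchanges $1$ and $\sqrt{-7}$, and is odd. So this eta-quotient separates $x$ from $x'$, a final contradiction.
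\end{proof}

\end{document}
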